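\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cd}{cd}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{M\"obius reductions of type-Q ABS equations on arbitrary staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the degree growth of the M\"obius reductions $u(k,l+q)=m(u(k+p,l))$ of Q1, Q2, Q3 and Q4, for all positive $p,q$ and all nondegenerate lattice parameters. The growth is exactly quadratic outside four explicit families, which have order at most four and are linearisable or periodic. From order five on, every reduction lifts to a pseudo-automorphism, and the degree of each iterate is found by counting lattice squares. A third order reduction of Q3 is shown to have a deautonomisation on the elliptic surface $A_0^{(1)}$, the top of Sakai's classification. From order four on, no such deautonomisation of the lattice parameters exists, unless the equation is the cross-ratio equation.
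\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A quad equation becomes an ordinary difference equation when its solutions are required to be periodic along a staircase, possibly up to a symmetry. For the equations of Adler, Bobenko and Suris (ABS) \cite{abs03} this construction produces many integrable mappings. If the parameters of a mapping are then allowed to vary, subject to singularity confinement \cite{grp}, one may obtain a discrete Painlev\'e equation, whose type is read off from a rational surface \cite{sakai}.

Hay, Howes, Nakazono and Shi \cite{hhns} carried out this programme for the second order reductions $u(k,l+1)=m(u(k+1,l))$ of Q1, Q2 and Q3, with $m$ a M\"obius transformation. They found that all but one are linearisable, and that the exception deautonomises to a $q$-Painlev\'e equation on the $A_1^{(1)}$ surface. They left Q4 and the longer staircases open. The untwisted second order reduction of Q4 \cite{jgtr} leads to an elliptic Painlev\'e equation \cite{rcg,ahjn}. Twisted reductions of higher order have Lax representations \cite{okhq}, and those of the cross-ratio equation include discrete Garnier systems \cite{or}.

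Less is known about degrees in higher order. Roberts and Tran \cite{rt} derived a recurrence for the degrees of the ABS equations from a conjecture on common factors, and deduced that periodic reductions grow at most quadratically. Mase \cite{mase} gave a rigorous method for computing degrees on the unreduced lattice. Such degrees only bound those of a reduction from above, because periodicity can cause further cancellation. For the lattice potential KdV equation, van der Kamp \cite{vdk} conjectured the growth of the reductions and found order four to be exceptional. Staircase reductions of the discrete KdV equation have recently been lifted to pseudo-automorphisms in arbitrarily high dimension \cite{kdv}. Neither of these two equations is of type Q.

Our main result, Theorem \ref{main}, extends the classification of \cite{hhns} to every staircase and to all four type-Q equations. It lists the reductions whose growth is at most linear, and shows that all others grow quadratically. No conjecture is assumed, and the lattice parameters need not be generic. For all reductions of order at least five, and most of lower order, we also construct a space of initial conditions and obtain the exact degrees (Theorem \ref{space}).

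We then turn to deautonomisation. The third order reduction of Q3 yields an elliptic Painlev\'e equation, although Q3 is trigonometric (Theorem \ref{ell}). Its surface is $A_0^{(1)}$, of which the surface found in \cite{hhns} is a degeneration. Apart from the cross-ratio equation, three is the highest order in which the lattice parameters can be deautonomised in this way (Theorem \ref{rigid}).

Section \ref{adm} describes the reductions and states the classification. Sections \ref{nonres}, \ref{low} and \ref{res} prove it, treating in turn the non-resonant reductions, those of low growth, and the remaining ones. Section \ref{deaut} concerns deautonomisation, and Section \ref{conc} concludes.

\subsection{Space of initial conditions}

\begin{Def}
The \emph{degree} of a rational function on $(\PP)^N$ is the sum of its degrees in the separate variables. For a birational mapping $T$, let $d_n$ be the sum of the degrees of the components of $T^n$. The growth is \emph{low} if $d_n=O(n)$, and \emph{quadratic} if $cn^2\le d_n\le Cn^2$ for positive constants $c,C$ and all $n\ge1$.
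\end{Def}

Low growth is the usual criterion for linearisability \cite{rglo}. We use the following standard facts. The order of growth is a birational invariant. It cannot increase when we pass to a rational factor, restrict to an invariant subvariety, or specialise parameters, provided the resulting mapping is birational.

\begin{Def}
A \emph{pseudo-isomorphism} of smooth varieties is a birational mapping that is an isomorphism outside subsets of codimension at least two. A \emph{space of initial conditions} for $T$ is a variety on which $T$ lifts to a pseudo-automorphism.
\end{Def}

This is the usual replacement for Sakai's surfaces in higher dimension; see \cite{ct}. Our spaces are blow ups of $(\PP)^N$ from which subsets of codimension at least two have been omitted. In dimension two we need one more tool.

\begin{Lem}\label{pencil}
Let a birational mapping $\Phi$ of $\PP\times\PP$ preserve each member of a pencil of biquadratic curves whose generic member is smooth. If $\Phi$ has infinite order, then its growth is quadratic.
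\end{Lem}

\begin{proof}
Blowing up the base points gives a relatively minimal rational elliptic surface $S$, on which $\Phi$ is an automorphism. It fixes the class of a fibre, so its spectral radius is $1$. By \cite[Theorem 0.2]{df}, either such an automorphism has quadratic growth, or one of its iterates lies in $\mathrm{Aut}^0(S)$. This group is linear, since $S$ is rational. In the second case the closure of the group generated by the iterate would contain a connected linear group of positive dimension that preserves every fibre. Such a group acts trivially on elliptic curves, a contradiction.
\end{proof}

\section{Admissible reductions}\label{adm}

Put $\theta=\al-\be$ and $(x_0,x_1,x_2,x_3)=(u(k,l),u(k+1,l),u(k,l+1),u(k+1,l+1))$. In the parametrisation of \cite{hie}, the type-Q equations are $Q=0$, where
\begin{equation}\label{Q}
Q=S(\al)(x_0x_1+x_2x_3)-S(\be)(x_0x_2+x_1x_3)-S(\theta)(x_0x_3+x_1x_2)+S(\al)S(\be)S(\theta)P
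\end{equation}
and
\begin{align*}
\mathrm{Q1}:&\quad S(a)=a, && P=\delta^2,\\
\mathrm{Q2}:&\quad S(a)=a, && P=x_0+x_1+x_2+x_3-\al^2+\al\be-\be^2,\\
\mathrm{Q3}:&\quad S(a)=\sinh a, && P=\delta^2,\\
\mathrm{Q4}:&\quad S(a)=\sn a, && P=1+\kappa^2x_0x_1x_2x_3 .
\end{align*}
The Jacobi functions have modulus $\kappa$, with $\kappa^2\ne0,1$, and quarter periods $K$, $\ii K'$. A subscript $\delta$ will mean $\delta\neq0$, and $\mathrm{Q1}_0$ is the cross-ratio equation. To each equation we attach a function $f$, its group of periods $\Lambda$, biquadratics $h_a$, and a group of M\"obius transformations $m$:
\[
\begin{array}{l|l|l|l|l}
 & f(z) & \Lambda & h_a(x,y) & m(u)\\ \hline
\mathrm{Q1}_0 & z & 0 & (x-y)^2 & \text{any}\\
\mathrm{Q1}_\delta & \delta z & 0 & (x-y)^2-\delta^2a^2 & c\pm u\\
\mathrm{Q2} & z^2 & 0 & (x-y)^2-2a^2(x+y)+a^4 & u\\
\mathrm{Q3}_0 & e^z & 2\pi\ii\Z & x^2+y^2-2xy\cosh a & cu,\ c/u\\
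\mathrm{Q3}_\delta & \delta\sinh z & 2\pi\ii\Z & x^2+y^2-2xy\cosh a-\delta^2\sinh^2a & \pm u\\
\mathrm{Q4} & \sn z & 4K\Z+2\ii K'\Z & x^2+y^2-2xy\cn a\dn a & \pm u,\ \pm1/(\kappa u)\\
 & & & \qquad{}-(1+\kappa^2x^2y^2)\sn^2a &
\end{array}
\]
These $m$ preserve $Q=0$ for all $\al,\be$, and we call them \emph{admissible}. For Q1, Q2 and Q3 they are the transformations listed in \cite{hhns}. We write $m=m_a$, and call $m$ a \emph{translation}, if $m(f(z))=f(z+a)$. For Q2, $\mathrm{Q3}_\delta$ and Q4 the admissible transformations are exactly the $m_a$ with $2a\in\Lambda$. For $\mathrm{Q1}_\delta$ and $\mathrm{Q3}_0$ they are all the translations and all the reflections $f(z)\mapsto f(a-z)$.

Congruences are taken modulo $\Lambda$. Throughout, the lattice parameters are \emph{nondegenerate}:
\begin{equation}\label{nondeg}
2\al,\ 2\be,\ 2\theta\notin\Lambda .
\end{equation}
This says only that $S(\al)$, $S(\be)$ and $S(\theta)$ are finite and nonzero.

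\subsection{The singular curve}

The facts in this subsection come from \cite{abs03,abs09,atk}. All polynomials are regarded as multihomogeneous forms. The polynomial $Q$ has the symmetries
\begin{equation}\label{klein}
Q(x_0,x_1,x_2,x_3)=Q(x_1,x_0,x_3,x_2)=Q(x_2,x_3,x_0,x_1).
\end{equation}
For $\{i,j,r,s\}=\{0,1,2,3\}$ put $h^{ij}(x_i,x_j)=Q_{x_r}Q_{x_s}-QQ_{x_rx_s}$. Where $h^{ij}\ne0$, the equation is an invertible M\"obius relation between $x_r$ and $x_s$. Up to nonzero constants, $h^{01}$ and $h^{23}$ equal $h_\al$, $h^{02}$ and $h^{13}$ equal $h_\be$, and $h^{12}$ and $h^{03}$ equal $h_\theta$. None of them has a factor in one variable only.

Let $\ep=\pm1$, except for $\mathrm{Q1}_0$, where $\ep$ is an infinitesimal with $\ep^2=0$. The curve $h_a=0$ is parametrised by $(f(z),f(z+\ep a))$. Hence, except for $\mathrm{Q1}_0$, the biquadratics $h_a$ and $h_b$ have a common factor only if $a\equiv\pm b$.

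\begin{Lem}\label{sing}
Let $B\subset(\PP)^3$ be the scheme on which $Q(x_0,x_1,x_2,x_3)$ vanishes identically in $x_3$. Then $B$ is a curve, finite over each coordinate line. Over a generic value of $x_0$ it is given by
\[
(x_0,x_1,x_2)=\big(f(z),f(z+\ep\al),f(z+\ep\be)\big).
\]
\end{Lem}

\begin{proof}
The biquadratics $h^{01}$, $h^{02}$, $h^{12}$ vanish on $B$, so $B$ is finite over each coordinate line. It is cut out by two trilinear forms, so it is a curve, and its fibres over $x_0$ have length two. The displayed scheme has length two. It lies in $B$ by substitution in \eqref{Q}, using the addition theorem for $f$.
\end{proof}

Except for $\mathrm{Q1}_0$, the equation has a multiplicative three-leg form \cite{abs03}. If $x_0=f(z)$, then $Q=0$ is equivalent to
\begin{equation}\label{leg}
\frac{\psi_\al(x_1)}{\psi_\be(x_2)}=g(z)\,\psi_\theta(x_3),\qquad \psi_a(y)=\frac{y-f(z-a)}{y-f(z+a)},
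\end{equation}
with $g$ independent of $x_1,x_2,x_3$. Apply \eqref{leg} to the four squares around a vertex, and label the neighbouring values by compass points. This gives the Toda type equation
\begin{equation}\label{toda}
\psi_\theta(u_{NE})\,\psi_\theta(u_{SW})=\psi_\theta(u_{NW})\,\psi_\theta(u_{SE}).
\end{equation}

\subsection{Reductions}

Let $m$ be admissible and let $p,q$ be positive integers, not necessarily coprime. The $(p,q)$ reduction is
\begin{equation}\label{red}
u(k,l+q)=m(u(k+p,l)),
\end{equation}
and its \emph{order} is $N=p+q$. Interchanging $k$ and $l$ if necessary, we assume $p\ge q$.

A \emph{staircase} $\sigma$ is a path $(v_i)_{i\in\Z}$ with steps $(1,0)$ and $(0,-1)$, such that $v_i$ lies on the diagonal $k-l=i$ and $v_{i+N}=v_i+(p,-q)$. The values $x_i=u(v_i)$ satisfy $x_i=m(x_{i+N})$, so they form a point of $X_\sigma=(\PP)^N$.

We call $v_i$ a \emph{lower corner} if its neighbours on $\sigma$ are $v_i+(0,1)$ and $v_i+(1,0)$. The \emph{flip} at $i$ shifts this vertex, and its periodic images, by $(1,1)$, and produces an \emph{upper corner}. The new value $x_i'$ is given by
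\begin{equation}\label{flip}
Q(x_i,x_{i+1},x_{i-1},x_i')=0 .
\end{equation}
The flip is an isomorphism outside the divisor
\[
D_i=\{h_\theta(x_{i-1},x_{i+1})=0\}.
\]
For $N=2$ we assume that $h_\theta(m(x),x)$ does not vanish identically, since otherwise \eqref{flip} factorises and defines no birational mapping.

Any two staircases are joined by flips and their inverses. The values on a fixed staircase $\sigma_0$ therefore determine a solution $u:\Z^2\to\C(X_{\sigma_0})$ of the reduction. The \emph{reduced mapping} $T$ is the birational mapping of $X_{\sigma_0}$ induced by $(k,l)\mapsto(k+1,l+1)$. When $q=1$ we may put $u(k,l)=m^l(U_{k+pl})$. The reduction is then the recurrence
\begin{equation}\label{rec}
Q\big(U_n,U_{n+1},m(U_{n+p}),m(U_{n+p+1})\big)=0,
\end{equation}
and $T$ is the shift $n\mapsto n+N$.

\begin{Thm}\label{main}
Consider an admissible $(p,q)$ reduction of {\rm Q1}, {\rm Q2}, {\rm Q3} or {\rm Q4}, with $p\ge q$ and with parameters satisfying \eqref{nondeg}. Its growth is low in the following cases, and quadratic in all others.
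\begin{enumerate}
\item[(i)] $(p,q)=(1,1)$ and the equation is {\rm Q1}, {\rm Q2} or {\rm Q3}, excluding $\mathrm{Q3}_0$ with $m(u)=c/u$.
\item[(ii)] The equation is $\mathrm{Q1}_0$, $m=\id$, and $(p,q)$ is $(2,1)$, $(3,1)$ or $(2,2)$.
\item[(iii)] $(p,q)=(2,1)$ and $m=m_a$, where $a=2\al-\be$ and $2a\in\Lambda$.
\item[(iv)] $(p,q)=(2,2)$ and $m=m_a$, where $a=2(\al-\be)$ and $2a\in\Lambda$.
\end{enumerate}
In cases {\rm(iii)} and {\rm(iv)}, $T^4=\id$.
\end{Thm}

\section{Non-resonant reductions}\label{nonres}

Let $a_j\in\{\al,\be\}$ be the parameter of the edge $v_jv_{j+1}$ of $\sigma$. Let $C_j\subset X_\sigma$ be the subscheme on which $(x_{j-1},x_j,x_{j+1})$ lies on the closure of the curve
\begin{equation}\label{Cj}
\big(f(z+\ep a_{j-1}),\,f(z),\,f(z+\ep a_j)\big).
\end{equation}
If $v_j$ is a corner, Lemma \ref{sing} shows that $C_j$ is the locus where the flip at $j$, or its inverse, takes the form $0/0$. In particular $C_j\subset D_j$. Otherwise $C_j$ is given by $x_{j-1}=x_{j+1}$ and $h_{a_j}(x_j,x_{j+1})=0$. Since $m$ preserves $Q$, and hence its biquadratics, we have $C_{j+N}=C_j$. We therefore read the indices of $C_j$ and $D_i$ modulo $N$.

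\begin{Def}
A reduction is \emph{non-resonant} if, for every staircase, every corner $i$ and every $j\ne i$, no component of $C_j$ lies in $D_i$. For $N=2$ we also require that the binary quartic $h_\theta(m(x),x)$ have four simple roots.
\end{Def}

\subsection{The resonances}

\begin{Lem}\label{reson}
A reduction of order $N\ge5$ is non-resonant. For $(p,q)=(2,1)$, $(3,1)$, $(2,2)$ put $b=\al$, $0$, $\theta$ respectively. Such a reduction of $\mathrm{Q1}_0$ is resonant if and only if $m=\id$. Such a reduction of any other equation is resonant if and only if $m=m_a$ with $a\equiv\pm\theta\pm b$.
\end{Lem}

\begin{proof}
On $C_j$ only the coordinates with indices $j-1,j,j+1$ are constrained. Since $h_\theta$ has no factor in one variable, a component of $C_j$ can lie in $D_i$ only if both $i-1$ and $i+1$ are among these indices. For $j\ne i$ this requires $N=3$, or else $N=4$ and $j=i+2$.

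In these cases the components of $C_j$ project onto the curves $(x_{i+1},x_{i-1+N})=(f(z),f(z+\ep b))$. Also $x_{i-1}=m(x_{i-1+N})$. For $\mathrm{Q1}_0$, resonance therefore means $m=\id$. For the other equations it means that $m(f(z\pm b))=f(z\pm\theta)$ identically, for some choice of signs. A reflection cannot satisfy this, and $m_a$ does so exactly when $a\equiv\pm\theta\pm b$.
\end{proof}

\begin{Lem}\label{two}
The $(1,1)$ reductions of {\rm Q4}, and that of $\mathrm{Q3}_0$ with $m(u)=c/u$, are non-resonant.
\end{Lem}

\begin{proof}
Here $m^2=\id$. For $j\ne i$, the divisor $D_i$ is given by $h_\theta(m(x_j),x_j)=0$. On $C_j$ we have $x_j=f(z)$ with $m(f(z+\ep\al))=f(z+\ep\be)$.

For $\mathrm{Q3}_0$ these conditions read $x_j^2=ce^{\pm\theta}$ and $x_j^2=ce^{\pm(\al+\be)}$ respectively. For Q4 with $m=m_a$ they read $x_j=\sn z$ with $2z\equiv 2K-a\pm\theta$ and $2z\equiv2K-a\pm(\al+\be)$ respectively. In both cases the first condition gives four distinct values, because $2\theta\notin\Lambda$. A value satisfying both would force $\al+\be\equiv\pm\theta$, contrary to \eqref{nondeg}.
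\end{proof}

\subsection{The space of initial conditions and the degrees}

Suppose the reduction is non-resonant. If $N=2$, then \eqref{flip} is a bilinear form in $x_i,x_i'$ whose determinant has four simple zeros. So each $C_j$ consists of four reduced points.

In every order, $C_j$ has pure codimension two, and different $C_j$ have no common component. For $N\ge4$ this is because they constrain different sets of coordinates. For $N\le3$, one of any two vertices is a corner, and it follows from non-resonance.

Near a generic point, $C_j$ has the ideal $(t_1,t_2)$ in suitable local coordinates, or $(t_1,t_2^2)$ for $\mathrm{Q1}_0$. Remove from $X_\sigma$ a closed set of codimension at least three, so that the $C_j$ become disjoint and have this local form everywhere. Blow up all the $C_j$. The result is smooth, except for $\mathrm{Q1}_0$, where it is singular in codimension two. Let $Y_\sigma$ be its smooth locus.

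For $v=v_j$, let $E_v$ be the class of the exceptional divisor defined by the ideal of $C_j$. For any $v\in\Z^2$, let $H_v$ be the class of the polar divisor of $u(v)$. If $v=(k,l)$ lies on or above $\sigma_0$, let $A(v)$ be the number of unit squares that lie above $\sigma_0$ and in the quadrant $\{k'\le k,\ l'\le l\}$.

\begin{Thm}\label{space}
For a non-resonant reduction, and in particular for every reduction of order at least five, all flips lift to pseudo-isomorphisms between the $Y_\sigma$. Thus $Y_{\sigma_0}$ is a space of initial conditions for $T$. For $v$ on or above $\sigma_0$,
\begin{equation}\label{area}
\deg u(v)=1+2A(v).
\end{equation}
Consequently $d_n=\dfrac{N^3}{pq}\,n^2+O(n)$.
\end{Thm}

\begin{proof}
Let $\sigma'$ be the flip of $\sigma$ at $i$, and mark its objects with primes. The flip is an isomorphism $X_\sigma\setminus D_i\to X_{\sigma'}\setminus D_i'$. By non-resonance, these open sets contain the generic points of $C_j$ and $C_j'$ for $j\ne i$. We claim that the flip carries $C_j$ to $C_j'$ there.

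This is clear if $j\ne i\pm1$. On $C_{i+1}$ we have $x_{i+1}=f(z)$ and $x_i=f(z+\ep\al)$. By \eqref{klein}, equation \eqref{flip} reads
\[
Q\big(f(z),f(z+\ep\al),x_i',x_{i-1}\big)=0 .
\]
By Lemma \ref{sing} it has the solution $x_i'=f(z+\ep\be)$, and off $D_i$ the solution is unique. The new edge has parameter $\be$, so the image is $C_{i+1}'$. The argument remains valid when $\ep^2=0$, so this is an equality of schemes. The case $j=i-1$ is the same, with $\al$ and $\be$ exchanged. For $N=2$ we apply the argument to both neighbours of $v_j$. Hence the flip lifts to a pseudo-isomorphism over the complements of $D_i$ and $D_i'$.

It remains to match the prime divisors over $D_i$ and $D_i'$. The hypersurface $G\subset(\PP)^{N+1}$ defined by \eqref{flip} is the blow up of $X_\sigma$ along $C_i$. Its prime divisors over $D_i$ are the strict transforms of the components of $D_i$ and the components of the exceptional divisor. By non-resonance these are also exactly the prime divisors of $Y_\sigma$ over $D_i$, and $Y_\sigma$ coincides with $G$ at their generic points. But $G$ is equally the blow up of $X_{\sigma'}$ along $C_i'$, so the same holds for $Y_{\sigma'}$. This proves the first assertion.

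We may now identify the divisor class groups of all the $Y_\sigma$. Two staircases through $v$ are joined by flips at other vertices, so the claim above shows that $E_v$ depends only on $v$. Consider a square with vertices $v$, $\bar v=v+(1,0)$, $\hat v=v+(0,1)$ and $w=v+(1,1)$. The numerator and denominator of $u(w)$ are trilinear in the other three values, and they generate the ideal that defines $E_v$. The same holds with $v$ and $w$ exchanged. Therefore
\[
H_w=H_v+H_{\bar v}+H_{\hat v}-E_v,\qquad H_v=H_w+H_{\bar v}+H_{\hat v}-E_w,
\]
or equivalently
\begin{equation}\label{pic}
H_w+H_v-H_{\bar v}-H_{\hat v}=2H_v-E_v=2H_w-E_w .
\end{equation}
So the class $2H_v-E_v$ is constant along each diagonal of the lattice.

Choose a generic line in each of the $N$ coordinate directions of $X_{\sigma_0}$. These lines avoid the $C_j$, and so are complete curves in $Y_{\sigma_0}$. Intersection with their sum sends $H_v$ to $\deg u(v)$. For $v\in\sigma_0$ it sends $H_v$ to $1$ and $E_v$ to $0$. Every diagonal meets $\sigma_0$, so \eqref{pic} gives
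\begin{equation}\label{wave}
\deg u(w)+\deg u(v)-\deg u(\bar v)-\deg u(\hat v)=2
\end{equation}
on every square. Above $\sigma_0$, the function $1+2A$ satisfies the same equation with the same initial values. This proves \eqref{area}. Finally, for $v\in\sigma_0$, the number $A(v+(n,n))$ is, up to $O(n)$, the area of a right triangle with legs $Nn/p$ and $Nn/q$.
\end{proof}

For $(p,q)=(1,1)$, formula \eqref{area} gives $1,3,7,13,21,\dots$. These are the sums of consecutive terms of the sequence $0,1,2,5,8,13,\dots$, whose positive terms were computed in \cite{hhns}. Taking the difference of \eqref{wave} along a diagonal gives, for these reductions, the recurrence obtained conditionally in \cite{rt}.

Every $(p,q)$ reduction with twist $m$ is the restriction of the $(5p,5q)$ reduction with twist $m^5$ to an invariant subvariety. Hence
\begin{equation}\label{upper}
d_n=O(n^2)\quad\text{for every admissible reduction.}
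\end{equation}

\section{Reductions with low growth}\label{low}

\subsection{Q1, Q2 and Q3, where $(p,q)=(1,1)$}

Case (i) is the subject of \cite{jgtr,hhns}, where linearisations can be found. For completeness we give a short proof of low growth.

For $\mathrm{Q1}_0$ we may conjugate $m$ to $u+c$ or $cu$. If $m(u)=u+c$, then \eqref{rec} is a Riccati equation with constant coefficients for $U_{n+1}-U_n$. If $m(u)=cu$ and $\delta=0$, it is one for $U_{n+1}/U_n$. So $U_n$ is a sum or a product of $O(n)$ functions of bounded degree.

In the remaining cases $m(u)=\pm u$, after a shift of $u$. On $Q=0$ we have $h^{01}h^{23}=h^{02}h^{13}$, since both sides equal $Q_{x_0}Q_{x_1}Q_{x_2}Q_{x_3}$. Hence the function
\[
I_n=h_\al(U_n,U_{n+1})/h_\be(U_n,\pm U_{n+1})
\]
has $I_nI_{n+1}$ constant, and is an invariant of $T$. For generic $\al,\be$ it is not constant, and its level sets are conics. Thus $T$ preserves a rational fibration. It is therefore conjugate to a cascade of two Riccati mappings, and has low growth. Low growth for the other values of $\al,\be$ follows by specialisation.

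\subsection{Q1, where $\delta=0$, $m=\id$ and $N=3,4$}

Here $T$ commutes with the diagonal action of $\mathrm{PGL}_2$. For $N=4$, write a generic point as $g\cdot(0,1,\infty,s)$ with $g\in\mathrm{PGL}_2$. Then
\[
T(s,g)=\big(M(s),\,g\,G(s)\big),
\]
where $G$ is a matrix of rational functions. The mapping $M$ is birational, hence M\"obius. The dynamics is the linear recursion $g_{n+1}=g_nG(M^n(s))$, so $d_n=O(n)$. For $N=3$ the variable $s$ is absent and the degrees are bounded. This proves case (ii).

\subsection{The periodic reductions}

If $2a\in\Lambda$, then $Q(x_0,x_1,m_a(x_2),m_a(x_3);\al,\be+a)$ is proportional to $Q(x_0,x_1,x_2,x_3;\al,\be)$. This follows from \eqref{Q} together with
\[
\sinh(z+\pi\ii)=-\sinh z,\qquad \sn(z+2K)=-\sn z,\qquad \sn(z+\ii K')=1/(\kappa\sn z).
\]
In case (iii), the recurrence \eqref{rec} is therefore $Q(U_n,U_{n+1},U_{n+2},U_{n+3};\al,2\al)=0$. When $\be=2\al$ we have $S(\theta)=-S(\al)$, so \eqref{Q} is invariant under cyclic permutation of its arguments. Hence $U_{n+4}=U_n$.

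In case (iv) we have $4\theta\in\Lambda$, and $m=m_{2\theta}$ exchanges $f(z-\theta)$ with $f(z+\theta)$. These are the zero and the pole of $\psi_\theta$, so $\psi_\theta(y)\psi_\theta(m(y))$ does not depend on $y$. The reduction says that $u_{NW}=m(u_{SE})$, and then \eqref{toda} gives $u_{NE}=m(u_{SW})$. Thus $T^2$ acts as the involution $m$, and $T^4=\id$.

\section{The remaining resonant reductions}\label{res}

By Lemmas \ref{reson} and \ref{two}, the only reductions not yet treated have $m=m_a$ and belong to the following list.
\begin{itemize}
\item $(2,1)$: $\mathrm{Q1}_\delta$ or $\mathrm{Q3}_0$, with $a\equiv\pm\be$, or with $a\equiv\pm(2\al-\be)$ and $2a\notin\Lambda$.
\item $(3,1)$: $\mathrm{Q1}_\delta$ or $\mathrm{Q3}_0$, with $a\equiv\pm\theta$.
\item $(2,2)$: $\mathrm{Q1}_\delta$ or $\mathrm{Q3}_0$, with $a\equiv0$, or with $a\equiv\pm2\theta$ and $4\theta\notin\Lambda$.
\item $(2,2)$: Q2, $\mathrm{Q3}_\delta$ or Q4, with $a\equiv0$.
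\end{itemize}
In view of \eqref{upper}, we need only a quadratic lower bound.

We treat $\mathrm{Q1}_\delta$ and $\mathrm{Q3}_0$ together. Put $u=f(z)$, and let $[w]=w$ for $\mathrm{Q1}_\delta$ and $[w]=\sinh(w/2)$ for $\mathrm{Q3}_0$. In the latter case, the rational coordinate belonging to an additive variable $w$ is $e^w$. Let $\phi_b(w)=[w+b]/[w-b]$, which is a M\"obius function of this coordinate, and let $\phi=\phi_\theta$. Note that $\phi_b(-w)=1/\phi_b(w)$. With $x_i=f(z_i)$, the three-leg form \eqref{leg} becomes
\begin{equation}\label{leg2}
\phi_\al(z_1-z_0)/\phi_\be(z_2-z_0)=\phi(z_3-z_0).
\end{equation}
The symmetry $z\mapsto-z$ changes the sign of $a$, so we take the upper signs in the list.

\subsection{Q1 and Q3, where $(p,q)=(2,1)$}

Put $U_n=f(Z_n)$ and $w_n=Z_{n+1}-Z_n$. The recurrence \eqref{rec} induces a plane mapping $\Phi:(w_0,w_1)\mapsto(w_1,w_2)$, and $\Phi^3$ is a factor of $T$. Comparing \eqref{leg2} at two opposite vertices of a square gives
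\[
\phi_\al(w_0)/\phi_\be(w_0+w_1+a)=\phi_\al(w_2)/\phi_\be(w_1+w_2+a).
\]
So $\Phi$ has the invariant $I=F_+/F_-$, where
\[
F_\pm=[w_0\pm\al]\,[w_1\pm\al]\,[w_0+w_1+a\mp\be].
\]
Moreover $w_2$ is the root of $I(\,\cdot\,,w_1)=I(w_0,w_1)$ other than $w_0$. Each curve $F_\pm=0$ has three components. The mapping $\Phi$ takes the first to the third, and the third to the second.

The singular points of $F_-=0$ are $(\al,\al)$, $(\al,-\al-\be-a)$ and $(-\al-\be-a,\al)$. One of them lies on $F_+=0$ only if $a\equiv\be-2\al$ or $a\equiv-\be$, and our hypotheses exclude both. By Bertini's theorem the generic member of the pencil is smooth. On the elliptic surface, the fibre $F_-=0$ has exactly three components, which $\Phi$ permutes cyclically.

The curve $F_+=0$ has three distinct nodes, $(-\al,-\al)$, $(-\al,\al+\be-a)$ and $(\al+\be-a,-\al)$. If $a=\be$, exactly the last two are base points. If $a=2\al-\be$, exactly the first is. At each such point $F_-=0$ is transverse to both branches. The fibre $F_+=0$ is therefore a cycle of five curves or of four curves. The mapping $\Phi$ has an orbit of length at least three on this cycle, so it acts as a rotation of order five or four.

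If $\Phi$ had finite order, that order would thus be divisible by $15$ or by $12$. But on a smooth fibre $\Phi$ is the product of two involutions with fixed points, so it is translation by a section. A torsion section of a rational elliptic surface has order at most six \cite{os}. Hence $\Phi$ has infinite order, and Lemma \ref{pencil} applies.

\subsection{Q1 and Q3, where $(p,q)=(3,1)$}

Here $a=\theta$. Put $U_n=f(Z_n)$ and $w_j=Z_{2j+2}-Z_{2j}$. Equation \eqref{toda} reads
\[
\frac{\phi(w_j+w_{j+1}+a)}{\phi(w_{j-2}+w_{j-1}+a)}=\frac{\phi(w_j+a)}{\phi(w_{j-1}+a)} .
\]
It integrates to
\begin{equation}\label{31}
\phi(w_{j-1}+w_j+a)\,\phi(w_j+w_{j+1}+a)=\mu\,\phi(w_j+a),
\end{equation}
with $\mu$ independent of $j$.

We first check that the coordinates $w_0,w_1,\mu$ are independent. By \eqref{leg2}, the quantities $\phi(Z_4+a-Z_0)$ and $\phi(Z_6+a-Z_2)/\phi(Z_4+a-Z_2)$ equal
\begin{equation}\label{indep}
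\frac{\phi_\al(Z_1-Z_0)}{\phi_\be(Z_3+a-Z_0)}\qquad\text{and}\qquad\frac{\phi_\al(Z_3-Z_2)}{\phi_b(Z_1-Z_2)},
\end{equation}
with $b=\al$. The Jacobian of the logarithms of \eqref{indep} with respect to $(Z_1,Z_3)$ has a pole along $Z_1=Z_0+\al$, so it is not zero. Thus $Z_0,Z_2,Z_4,Z_6$ are independent, as required. It now suffices to find one value of $\mu$ for which the plane mapping \eqref{31} has quadratic growth.

This mapping has the invariant
\[
I=[w_j][w_{j+1}]\left(\frac{\mu}{[s+\theta]}-\frac1{[s-\theta]}\right),\qquad s=w_j+w_{j+1}+a .
\]
Indeed, put $r=w_j+a$. Then $[2\theta][w_{j+1}]=[r+\theta][s-\theta]-[r-\theta][s+\theta]$. So $[2\theta]I/[w_j]$ equals $[r-\theta]\phi(s)+\mu[r+\theta]/\phi(s)$ plus a function of $r$. This is unchanged by $\phi(s)\mapsto\mu\phi(r)/\phi(s)$, which exchanges $w_{j+1}$ and $w_{j-1}$.

The member $I=\infty$ consists of the curves $s=\pm\theta$, and is singular only where they meet. For all but finitely many $\mu$, the only component of $I=0$ through those points is the smooth curve $\phi(s)=\mu$. The generic member is then smooth.

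A generic constant $w_j=w$ solves \eqref{31} for $\mu=\phi(2w+\theta)^2/\phi(w+\theta)$, which is a non-constant function of $w$. Since $\phi'/\phi$ is proportional to $1/([w+\theta][w-\theta])$, the derivative of the mapping at this fixed point has determinant $1$ and trace
\[
\frac{[2w+2\theta][2w]}{[w+2\theta][w]}-2 .
\]
The trace is not constant. We can therefore choose $w$ so that it lies outside the real interval from $-2$ to $2$, while $\mu$ avoids the exceptional values. The mapping then has infinite order, and Lemma \ref{pencil} applies.

\subsection{Q1 and Q3, where $(p,q)=(2,2)$}\label{s22}

Here $a=0$ or $a=2\theta$. Put $V_j=z(j,j)$ and $V_j'=z(j+1,j-1)$, and let
\[
y_j=V_j'-V_j+\tfrac a2,\qquad s_j=V_{j+1}-V_j,\qquad s_j'=V'_{j+1}-V_j',\qquad R(y)=[y+\theta]^2-[\tfrac a2]^2 .
\]
Since $\phi(y+\frac a2)\phi(y-\frac a2)=R(y)/R(-y)$, equation \eqref{toda} at these two vertices gives
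\[
\frac{\phi(s_j)}{\phi(s_{j-1})}=\frac{R(y_j)}{R(-y_j)}=\frac{\phi(s'_{j-1})}{\phi(s'_j)} .
\]
Hence $\mu=\phi(s_j)\phi(s_j')$ is conserved. With $P_j=\phi(s_j)$ and $\phi(s_j')=\mu/P_j$, we obtain the plane mapping
\begin{equation}\label{22}
y_{j+1}=y_j+s_j'-s_j,\qquad P_{j+1}=P_j\,R(y_{j+1})/R(-y_{j+1}).
\end{equation}
Let $Z_0,\dots,Z_3$ be the values of $z$ at $(0,0),(1,0),(1,-1),(2,-1)$. Then $\phi(s_0)$ and $\phi(s_0')$ are the functions \eqref{indep} with $b=\be$. So $y_0,P_0,\mu$ are independent, and again one value of $\mu$ suffices.

Consider the function
\[
I(y,P)=R(-y)P+\mu R(y)/P-(1+\mu)[y]^2 .
\]
If $\phi(s)=P$ and $\phi(s')=P'=\mu/P$, then, for $\mathrm{Q1}_\delta$ and $\mathrm{Q3}_0$ respectively,
\[
s-s'=\frac{2\theta(P-P')}{P+P'-1-\mu},\qquad
e^{s-s'}=\frac{e^{\theta}P+e^{-\theta}P'-1-\mu}{e^{-\theta}P+e^{\theta}P'-1-\mu}.
\]
Expanding $I$ in powers of $y$, or of $e^y$, we see that $I(y,P)=I(s-s'-y,P)$. The two equations \eqref{22} now give in turn
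\[
I(y_j,P_j)=I(-y_{j+1},P_j)=I(y_{j+1},P_{j+1}).
\]

For $\mathrm{Q1}_\delta$, take $\mu\ne0,1$. The member $I=\infty$ is singular only along $y=\infty$. The member $I=0$ meets this line transversally, at $P=1$ and $P=\mu$, so the generic member is smooth. On the invariant line $P=0$ the mapping is $y\mapsto y+2\theta$, which has infinite order.

For $\mathrm{Q3}_0$, the member $I=\infty$ consists of the lines $P=0,\infty$ and $e^y=0,\infty$. When $\mu\neq0$ its four nodes do not lie on $I=0$, so the generic member is smooth. We have
\[
R(\pm\pi\ii)=-\tfrac12\big(\cosh\theta+\cosh\tfrac a2\big),\qquad R'(\pm\pi\ii)=-\tfrac12\sinh\theta .
\]
Both are nonzero; for $a=2\theta$ this uses $4\theta\notin\Lambda$. For generic $s$ and $\mu=\phi(s)^2$, the point $(y,P)=(\pi\ii,\phi(s))$ is fixed. The derivative there has determinant $1$ and trace
\[
2-4\,\frac{R'(\pi\ii)}{R(\pi\ii)}\,\frac{\phi(s)}{\phi'(s)} .
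\]
This is not constant in $s$, so the mapping has infinite order for a suitable $\mu$. For both equations Lemma \ref{pencil} applies.

\subsection{Q2, Q3 and Q4, where $(p,q)=(2,2)$ and $m=\id$}

The substitution $u\mapsto L^2+2Lu$ turns Q2, as $L\to\infty$, into Q1 with $\delta=1$ and the same $\al,\be$. Likewise $u\mapsto Lu$ turns $\mathrm{Q3}_\delta$ into $\mathrm{Q3}_0$. These substitutions do not change degrees, and the limits grow quadratically by Section \ref{s22}. For Q4, the reduction contains the $(1,1)$ reduction with $m=\id$ as an invariant surface. That reduction grows quadratically by Lemma \ref{two} and Theorem \ref{space}. This completes the proof of Theorem \ref{main}. \qed

\section{Deautonomisation}\label{deaut}

We now give each square its own nondegenerate parameters $(\al,\be)$, subject only to invariance under the shift by $(p,-q)$. The twist $m$, and the constant $\delta$ or $\kappa$ in the equation, are kept fixed. For $(p,q)=(1,1)$ this is the deautonomisation used in \cite{rcg,hhns}.

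\begin{Def}
Let $\sigma$ be a staircase with a lower corner at $v-(1,1)$, and let $\Delta$ be a component of the divisor contracted by the flip there. A deautonomisation is \emph{confining} if, for all such $v$, $\sigma$ and $\Delta$, the triple $\big(u(v),u(v+(1,0)),u(v+(0,1))\big)$, restricted to $\Delta$, lies on the curve $B$ of the square with lower left vertex $v$.
\end{Def}

The condition says that $u(v+(1,1))$ takes the form $0/0$, so that the freedom lost at $v$ can return. The proof of Theorem \ref{space} shows that this is the singularity pattern of every non-resonant autonomous reduction.

\subsection{Q3, where $(p,q)=(2,1)$, $m=\id$ and $\delta=0$}

Let the recurrence \eqref{rec} have parameters $\al_n,\be_n$, and put $\theta_n=\al_n-\be_n$. The ratios $W_n=U_{n+1}/U_n$ satisfy
\begin{multline}\label{W}
\sinh\al_n\,(1+W_nW_{n+1}^2W_{n+2})-\sinh\be_n\,W_{n+1}(1+W_nW_{n+2})\\
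-\sinh\theta_n\,W_{n+1}(W_n+W_{n+2})=0 .
\end{multline}
Choose a modulus $\kappa$ and a sequence
\[
\xi_n=\eta n^2+cn+c'(-1)^n+\tau_n,\qquad \tau_{n+3}=\tau_n .
\]
This is the general solution of
\begin{equation}\label{xi}
\xi_{n+6}-\xi_{n+5}-\xi_{n+4}+\xi_{n+2}+\xi_{n+1}-\xi_n=0 ,
\end{equation}
whose characteristic polynomial is $(\lambda-1)(\lambda^2-1)(\lambda^3-1)$. Define
\begin{equation}\label{par}
e^{\al_n}=\frac{\cd\rho_2}{\cd\rho_3},\qquad e^{\be_n}=\frac{\cd\rho_1}{\cd\rho_3},\qquad\text{where}\quad
\begin{aligned}
2\rho_1&=\xi_n+\xi_{n+1}-\xi_{n+2}-\xi_{n+3},\\
2\rho_2&=\xi_n-\xi_{n+1}+\xi_{n+2}-\xi_{n+3},\\
2\rho_3&=\xi_n-\xi_{n+1}-\xi_{n+2}+\xi_{n+3}.
\end{aligned}
\end{equation}
For example, $c'=0$ and $\tau_n=0$ give
\[
e^{\al_n}=\frac{\cd\zeta_n}{\cd2\eta},\qquad e^{\be_n}=\frac{\cd2\zeta_n}{\cd2\eta},\qquad \zeta_n=2\eta n+3\eta+c .
\]
At $\eta=0$ this is the autonomous reduction. By the duplication formula for $\cd$, varying $c$ and $\kappa$ then gives generic $\al$ and $\be$.

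\begin{Thm}\label{ell}
Let the constants $\kappa,\eta,c,c',\tau_n$ lie outside a countable union of proper analytic subsets. Then \eqref{par} is a confining deautonomisation of the $(2,1)$ reduction of $\mathrm{Q3}_0$. Equation \eqref{W} lifts to isomorphisms between surfaces of elliptic type $A_0^{(1)}$, and it acts on their Picard groups by an element of infinite order of $W(E_8^{(1)})$. It is therefore an elliptic Painlev\'e equation.
\end{Thm}

The proof starts from an explicit solution, which will trace out the anticanonical curve.

\begin{Lem}\label{seed}
For every $t$, the sequence $U_n(t)=\sn(t-\xi_n)$ solves the recurrence with parameters \eqref{par}.
\end{Lem}

\begin{proof}
Take $n=0$, and write $s_i=\sn\rho_i$ and $r_i=\cn\rho_i\dn\rho_i$. We have
\[
\cd^2\rho_i-\cd^2\rho_j=(\kappa^2-1)\frac{s_i^2-s_j^2}{\dn^2\rho_i\dn^2\rho_j}.
\]
By \eqref{par}, the triple $(\sinh\al_0,-\sinh\be_0,-\sinh\theta_0)$ is therefore proportional to
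\[
(c_1,c_2,c_3)=\big(r_1(s_2^2-s_3^2),\ r_2(s_3^2-s_1^2),\ r_3(s_1^2-s_2^2)\big).
\]
We must show that the function
\[
G(t)=c_1(U_0U_1+U_2U_3)+c_2(U_0U_2+U_1U_3)+c_3(U_0U_3+U_1U_2)
\]
vanishes. It has periods $2K$ and $2\ii K'$, and at most simple poles at the points $\xi_j+\ii K'$. Its residue at $\xi_0+\ii K'$ is proportional to
\[
\frac{c_1}{\sn(\rho_2+\rho_3)}+\frac{c_2}{\sn(\rho_3+\rho_1)}+\frac{c_3}{\sn(\rho_1+\rho_2)} .
\]
Since $\sn(\rho_i+\rho_j)=(s_i^2-s_j^2)/(s_ir_j-s_jr_i)$, this is the cyclic sum of $r_1(s_2r_3-s_3r_2)$, which is zero.

A double transposition of $\xi_0,\dots,\xi_3$ changes the signs of two of the $\rho_i$ and leaves $G$ unchanged. So the other residues vanish too, and $G$ is constant. Finally, $G(t+\ii K')=G(t)/(\kappa^2U_0U_1U_2U_3)$, and the denominator is not constant. Hence $G=0$.
\end{proof}

\subsection{The space of initial conditions and the affine Weyl group}

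We now prove Theorem \ref{ell}. Let $\Gamma=\C/(2K\Z+2\ii K'\Z)$ and $\omega=\ii K'$. The function $W_n(t)=U_{n+1}(t)/U_n(t)$ has degree two on $\Gamma$, and the two points of each of its fibres sum to $\xi_n+\xi_{n+1}+\omega$. These sums differ for consecutive $n$. So
\[
\gamma_n(t)=\big(W_n(t),W_{n+1}(t)\big)
\]
maps $\Gamma$ birationally onto a biquadratic curve, which has genus one and is therefore smooth. Let $\Phi_n:(W_n,W_{n+1})\mapsto(W_{n+1},W_{n+2})$ be the mapping \eqref{W}. By Lemma \ref{seed}, $\Phi_n\circ\gamma_n=\gamma_{n+1}$.

As a bilinear form in $W_n$ and $W_{n+2}$, equation \eqref{W} has determinant
\[
-\sinh\al_n\sinh\be_n\;W_{n+1}\,\big(W_{n+1}^2-2W_{n+1}\cosh\theta_n+1\big).
\]
This binary quartic has the simple roots $0$, $\infty$, $e^{\pm\theta_n}$. The graph of $\Phi_n$ is therefore the blow up of its source at four points, and also of its target at four points. These points are
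\begin{align*}
(W_n,W_{n+1})&=(0,\infty),\ (\infty,0),\ (e^{\pm\al_n},e^{\mp\theta_n}),\\
(W_{n+1},W_{n+2})&=(0,\infty),\ (\infty,0),\ (e^{\pm\theta_n},e^{\mp\al_n}).
\end{align*}
To locate them on $\Gamma$, put
\[
b_n=K+\tfrac12(\xi_n+\xi_{n+1}+\xi_{n+2}-\xi_{n+3}),\qquad
b_n'=K+\tfrac12(\xi_{n+1}+\xi_{n+2}+\xi_{n+3}-\xi_n).
\]
Since $\sn(K\pm\rho)=\cd\rho$, we have
\begin{align*}
(U_n,U_{n+1},U_{n+2})(b_n)&=(\cd\rho_3,\cd\rho_2,\cd\rho_1),\\
(U_{n+1},U_{n+2},U_{n+3})(b_n')&=(\cd\rho_1,\cd\rho_2,\cd\rho_3).
\end{align*}
Also $W_n(t+\omega)=1/W_n(t)$. So the four points in the source are $\gamma_n(t)$ for $t\in\{\xi_{n+1},b_n\}+\{0,\omega\}$. Those in the target are $\gamma_{n+1}(t)$ for $t\in\{\xi_{n+2},b_n'\}+\{0,\omega\}$.

Equation \eqref{xi} says precisely that $b_n'=b_{n+3}$. The divisors $W_{n+1}=e^{\pm\theta_n}$ are thus contracted to points which $\Phi_{n+1}$ and $\Phi_{n+2}$ carry to $(e^{\pm\al_{n+3}},e^{\mp\theta_{n+3}})$. This is the confinement condition.

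Let $S_n$ be the blow up of $\PP\times\PP$ at the eight distinct points
\[
\gamma_n(t),\qquad t\in\{\xi_{n+1},b_n,b_{n+1},b_{n+2}\}+\{0,\omega\}.
\]
Both $S_n$ and $S_{n+1}$ are the blow up of the graph of $\Phi_n$ at the four points of $\Gamma$ with $t\in\{b_{n+1},b_{n+2}\}+\{0,\omega\}$. Hence $\Phi_n$ lifts to an isomorphism $S_n\to S_{n+1}$.

The strict transform of $\gamma_n(\Gamma)$ is a smooth anticanonical curve. Its normal bundle has degree zero, and corresponds to the point
\[
2(\xi_n+2\xi_{n+1}+\xi_{n+2})-2(\xi_{n+1}+b_n+b_{n+1}+b_{n+2})=\xi_n-\xi_{n+2}-\xi_{n+3}+\xi_{n+5}=12\eta
\]
of $\Gamma$. For generic $\eta$ this point has infinite order, so the anticanonical divisor is unique. Thus $S_n$ is of elliptic type $A_0^{(1)}$ in the sense of \cite{sakai}.

Let $\ell_n$ be the class of a line $W_n=\text{constant}$, and let $e(t)$ be the exceptional class over the point $t$. In the Picard group of the graph,
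\begin{gather*}
\ell_{n+2}=\ell_n+2\ell_{n+1}-e(\xi_{n+1})-e(\xi_{n+1}+\omega)-e(b_n)-e(b_n+\omega),\\
e(\xi_{n+2}+\nu)=\ell_{n+1}-e(\xi_{n+1}+\omega+\nu),\qquad e(b_{n+3}+\nu)=\ell_{n+1}-e(b_n+\omega+\nu),
\end{gather*}
for $\nu=0,\omega$. The other four exceptional classes are common to $S_n$ and $S_{n+1}$. In these bases, $\Phi_n$ acts by an isometry that is independent of $n$ and fixes the canonical class. It is therefore an element of $W(E_8^{(1)})$.

If this element had finite order, the restriction of $\ell_n$ to $\Gamma$ would be periodic in $n$. But $\xi_n+\xi_{n+1}$ is not periodic in $\Gamma$. The order is therefore infinite, and some power of the element is a nonzero translation. \qed

\medskip
It was observed in \cite{ahjn} that deautonomisation can replace a reducible anticanonical curve by a smooth one, and the role of the choice of fibre is explained in \cite{cdt}. Equation \eqref{W} belongs to Sakai's elliptic family, with restricted parameters. What Theorem \ref{ell} adds is that it arises from Q3, with the explicit lattice parameters \eqref{par}.

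\subsection{Reductions of order at least four}

\begin{Thm}\label{rigid}
Let $p+q\ge4$, and let the equation be of type Q but not $\mathrm{Q1}_0$. In every confining deautonomisation of an admissible $(p,q)$ reduction, the parameters of the square at $(k,l)$ satisfy
\[
\al(k,l)\equiv\pm\al(k\bmod p,\,0),\qquad \be(k,l)\equiv\pm\be(0,\,l\bmod q).
\]
In particular they take only finitely many values modulo $\Lambda$.
\end{Thm}

\begin{proof}
Fix a vertex $v$, write $u=u(v)$, and label the surrounding values by compass points. Let $(\al_0,\be_0)$, $(\al_1,\be_1)$ and $(\al_2,\be_2)$ be the parameters of the squares south-west, south-east and north-east of $v$.

Since $p\ge2$, some staircase passes consecutively through $W$, $SW$, $S$ and $SE$. Since $N\ge4$, the four values there are independent coordinates. Let $\Delta$ be a component of the divisor contracted by the flip at $SW$, and restrict all values to $\Delta$. Then $u_S$ is not constant, and $u_{SE}$ is transcendental over $\C(u_S)$.

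The triple $(u,u_W,u_S)$ lies on the curve $B$ of the south-west square, so $h_{\be_0}(u,u_S)=0$. Confinement gives $h_{\al_2}(u,u_E)=0$. Hence $u$ and $u_E$ are non-constant and algebraic over $\C(u_S)$.

The equation on the south-east square is affine in $u_{SE}$, and its two coefficients are algebraic over $\C(u_S)$. Both must therefore vanish. So $(u,u_E,u_S)$ lies on the curve $B$ of that square, which gives $h_{\be_1}(u,u_S)=0$ and $h_{\al_1}(u,u_E)=0$.

Thus $h_{\be_0}$ and $h_{\be_1}$ have a common factor, and so do $h_{\al_1}$ and $h_{\al_2}$. It follows that $\be_1\equiv\pm\be_0$ and $\al_2\equiv\pm\al_1$. As $v$ is arbitrary, $\pm\al$ depends only on $k$, and $\pm\be$ only on $l$. Invariance under the shift by $(p,-q)$ finishes the proof.
\end{proof}

Theorem \ref{ell} shows that the bound $p+q\ge4$ is sharp. The argument does not apply to $\mathrm{Q1}_0$, whose biquadratics contain no parameter, and that equation is known to have nonautonomous reductions of higher order \cite{okhq,or}.

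\section{Conclusion}\label{conc}

Low growth is the rule for the second order M\"obius reductions of Q1, Q2 and Q3, but it does not persist on longer staircases. In orders three and four it occurs only for the untwisted cross-ratio equation and for two periodic families. From order five on it does not occur, and the degrees are independent of the equation, the twist and the lattice parameters. Deautonomisation reaches the elliptic surface from Q3 in order three and, except for the cross-ratio equation, stops there.

Some questions remain. For the resonant reductions of Section \ref{res} we have found the order of growth but not the exact degrees. We have not shown that the spaces $Y_\sigma$ can be completed without adding divisors when $N\ge3$. Theorem \ref{rigid} concerns the lattice parameters and the autonomous singularity pattern, so it leaves open deautonomisations that vary the twist or confine later.

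\begin{thebibliography}{99}

\bibitem{abs03} V.~E. Adler, A.~I. Bobenko and Yu.~B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, \emph{Comm. Math. Phys.} \textbf{233} (2003), 513--543.

\bibitem{abs09} V.~E. Adler, A.~I. Bobenko and Yu.~B. Suris, Discrete nonlinear hyperbolic equations. Classification of integrable cases, \emph{Funct. Anal. Appl.} \textbf{43} (2009), 3--17.

\bibitem{atk} J. Atkinson, Singularities of type-Q ABS equations, \emph{SIGMA} \textbf{7} (2011), 073.

\bibitem{ahjn} J. Atkinson, P. Howes, N. Joshi and N. Nakazono, Geometry of an elliptic-difference equation related to Q4, arXiv:1506.04457.

\bibitem{cdt} A.~S. Carstea, A. Dzhamay and T. Takenawa, Fiber-dependent deautonomization of integrable 2D mappings and discrete Painlev\'e equations, \emph{J. Phys. A} \textbf{50} (2017), 405202.

\bibitem{ct} A.~S. Carstea and T. Takenawa, Space of initial conditions and geometry of two 4-dimensional discrete Painlev\'e equations, \emph{J. Phys. A} \textbf{52} (2019), 275201.

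\bibitem{df} J. Diller and C. Favre, Dynamics of bimeromorphic maps of surfaces, \emph{Amer. J. Math.} \textbf{123} (2001), 1135--1169.

\bibitem{grp} B. Grammaticos, A. Ramani and V. Papageorgiou, Do integrable mappings have the Painlev\'e property?, \emph{Phys. Rev. Lett.} \textbf{67} (1991), 1825--1828.

\bibitem{hhns} M. Hay, P. Howes, N. Nakazono and Y. Shi, A systematic approach to reductions of type-Q ABS equations, arXiv:1307.3390.

\bibitem{hie} J. Hietarinta, Searching for CAC-maps, \emph{J. Nonlinear Math. Phys.} \textbf{12}, suppl.~2 (2005), 223--230.

\bibitem{jgtr} N. Joshi, B. Grammaticos, T. Tamizhmani and A. Ramani, From integrable lattices to non-QRT mappings, \emph{Lett. Math. Phys.} \textbf{78} (2006), 27--37.

\bibitem{vdk} P.~H. van der Kamp, Growth of degrees of integrable mappings, arXiv:1005.2065.

\bibitem{mase} T. Mase, Exact calculation of degrees for lattice equations: a singularity approach, arXiv:2402.16206.

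\bibitem{os} K. Oguiso and T. Shioda, The Mordell--Weil lattice of a rational elliptic surface, \emph{Comment. Math. Univ. St. Pauli} \textbf{40} (1991), 83--99.

\bibitem{okhq} C.~M. Ormerod, P.~H. van der Kamp, J. Hietarinta and G.~R.~W. Quispel, Twisted reductions of integrable lattice equations, and their Lax representations, arXiv:1307.5208.

\bibitem{or} C.~M. Ormerod and E.~M. Rains, Commutation relations and discrete Garnier systems, arXiv:1601.06179.

\bibitem{rcg} A. Ramani, A.~S. Carstea and B. Grammaticos, On the non-autonomous form of the $Q_4$ mapping and its relation to elliptic Painlev\'e equations, \emph{J. Phys. A} \textbf{42} (2009), 322003.

\bibitem{rglo} A. Ramani, B. Grammaticos, S. Lafortune and Y. Ohta, Linearizable mappings and the low-growth criterion, \emph{J. Phys. A} \textbf{33} (2000), L287--L292.

\bibitem{rt} J.~A.~G. Roberts and D.~T. Tran, Algebraic entropy of (integrable) lattice equations and their reductions, arXiv:1703.01069.

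\bibitem{sakai} H. Sakai, Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations, \emph{Comm. Math. Phys.} \textbf{220} (2001), 165--229.

\bibitem{kdv} Staircase reductions of the discrete KdV equation as pseudo-automorphisms in arbitrarily high dimension, preprint (2026), arXiv:2612.09364.

\end{thebibliography}

\end{document}
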